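# Generic Non-Differentiability of Nonequilibrium Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary density of a diffusion with noise strength $\varepsilon$ behaves like $e^{-V/\varepsilon}$. Graham and Tél predicted in 1984–85 that, without detailed balance, the potential $V$ is in general not continuously differentiable. We prove this on every closed manifold of dimension $d\ge2$: for a $C^r$-generic drift, $4\le r\le\infty$, a $C^1$ potential is identically zero. No hyperbolicity is assumed. In the plane, a generic drift with a stable limit cycle has no $C^1$ potential.

The prediction does not extend to all multistable systems on $\mathbb R^d$. For a confining Morse gradient system without saddle connections, the potential stays $C^1$ under all small perturbations if and only if every critical point other than a minimum has Hessian eigenvalues $-\lambda<0<\mu_1\le\dots\le\mu_{d-1}$ with $\mu_1>2\lambda$.

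**Keywords.** Large deviations, irreversible diffusions, quasipotential, Hamilton–Jacobi equations, genericity.

## 1 Introduction—nonequilibrium potentials

We consider the diffusion $\mathrm dX_t=b(X_t)\,\mathrm dt+\sqrt{2\varepsilon}\,\mathrm dB_t$ with stationary density $\rho_\varepsilon$. If $b=-\nabla U$, then $\rho_\varepsilon$ is proportional to $e^{-U/\varepsilon}$. For other drifts, the role of $U$ is taken by the *nonequilibrium potential*
$$V=\lim_{\varepsilon\to0}V_\varepsilon,\qquad V_\varepsilon:=-\varepsilon\log\rho_\varepsilon .$$
This is the large-deviation rate function of the stationary measures [FW]. It is a viscosity solution of
$$H_b(x,\nabla V)=0,\qquad H_b(x,p):=|p|^2+b(x)\cdot p. \tag{1.1}$$
If $V$ is $C^1$, then (1.1) says that $b=-\nabla V+\ell$ with $\ell\cdot\nabla V=0$. Such a *transverse decomposition* is a standing assumption in much of the work on irreversible metastability, for instance in [BR, LS, N]. We ask how often it exists.

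Graham and Tél [GT1, GT2, GT3] observed that a smooth potential forces separatrices of the Hamiltonian $H_b$ to coincide. They concluded that smooth potentials are exceptional, and supported this by perturbative calculations in examples. Jauslin [J] gave a Melnikov criterion for non-differentiability in perturbed models. Day and Darden [DD] proved that the quasipotential of a stable equilibrium is smooth on an open dense set. Maier and Stein [MS] showed by formal methods that the quasipotential of a single well is generically not twice differentiable at a planar saddle, with a change of behaviour when the ratio of the eigenvalues crosses one. Bouchet, Gawędzki and Nardini [BGN] developed perturbation theory in regions where the potential is smooth.

To our knowledge, the prediction of Graham and Tél has not been proved as a statement about generic drifts. A Melnikov argument compares invariant manifolds of hyperbolic sets. In dimension three and higher, hyperbolic drifts are not dense, and a drift may have infinitely many attractors. Equation (1.1) then has a large family of solutions, and we must exclude that a perturbation merely selects another smooth one.

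Our contributions are the following.

- On a closed manifold, a generic drift has no non-constant $C^1$ potential. In the plane, a generic drift with a stable limit cycle has no $C^1$ potential (Theorem 2.3 and its corollaries).
- On $\mathbb R^d$, we characterize the gradient systems whose potential stays $C^1$ under all small perturbations (Theorem 2.7). The critical eigenvalue ratio is two. In particular, there are open sets of bistable drifts with a global transverse decomposition.

**Overview.** We state the results in Section 2 and explain the strategy in Section 3. Section 4 collects general properties of potentials. The two theorems are proved in Sections 5 and 6.

## 2 Main results

### 2.1 Setting

Fix $d\ge2$ and $r\in\{4,5,\dots,\infty\}$.

**Condition 2.1 (State space).** We are in one of two cases.

- (a) $M$ is a closed connected smooth Riemannian manifold of dimension $d$, $K=M$ and $b_0=0$.
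- (b) $M=\mathbb R^d$, $K$ is a closed ball around the origin, and $b_0$ is a smooth, globally Lipschitz vector field. There is $c>0$ such that $x\cdot b_0(x)\le-c|x|^2$ for $x\notin\operatorname{int}K$.

Let $\mathcal X$ be the set of drifts $b_0+\beta$ with $\beta$ of class $C^r$ and supported in $K$. With the $C^r$ topology, $\mathcal X$ is a Polish space. For $b\in\mathcal X$, the generator $\varepsilon\Delta+b\cdot\nabla$ has a unique invariant probability density $\rho_\varepsilon>0$.

**Definition 2.2.** We write $b\in\mathcal S$ if $V_\varepsilon$ converges locally uniformly to a function $V\in C^1(M)$ as $\varepsilon\to0$. A *peak* of $V$ is a relatively compact connected component $P\ne M$ of a set $\{V>c\}$.

Viscosity solutions of (1.1) are locally semiconcave, and a differentiable semiconcave function is $C^1$ [CS]. Hence if the limit $V$ exists and $b\notin\mathcal S$, then $V$ has a point of non-differentiability.

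### 2.2 Generic drifts

**Theorem 2.3 (Generic absence of smooth peaks).** *There is a residual set $\mathcal G\subseteq\mathcal X$ such that for every $b\in\mathcal G\cap\mathcal S$, the potential of $b$ has no peak.*

A *trapping region* is a compact domain with smooth non-empty boundary along which $b$ points strictly inward. Every attractor other than $M$ has one.

**Corollary 2.4 (Closed manifolds).** *In case (a), let $b\in\mathcal G$.*

1. *If $b\in\mathcal S$, then $V\equiv0$.*
2. *If $b$ has a trapping region, then $b\notin\mathcal S$.*
3. *There is no transverse decomposition of $b$ in which $V\in C^1(M)$ has finitely many critical points.*

The alternative $V\equiv0$ cannot be removed. By (1.1), every limit point of $V_\varepsilon$ is non-increasing along the flow of $b$. It is therefore constant for transitive Anosov flows, and these form an open set.

**Corollary 2.5 (Limit cycles).** *In case (b) with $d=2$, if $b\in\mathcal G$ has an asymptotically stable periodic orbit, then $b\notin\mathcal S$.*

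### 2.3 Perturbations of gradient systems

**Assumption 2.6.** We are in case (b) with $b_0=-\nabla U$. The function $U$ is a smooth Morse function with bounded second and third derivatives, and $\nabla^2U\ge a>0$ outside a compact set. No orbit of $\nabla U$ joins two critical points of index one.

**Theorem 2.7 (Criterion for robust differentiability).** *Under Assumption 2.6, the drift $-\nabla U$ is an interior point of $\mathcal S$ if and only if, at every critical point that is not a local minimum, the eigenvalues of $\nabla^2U$ are of the form*
$$-\lambda<0<\mu_1\le\dots\le\mu_{d-1}\qquad\text{with}\qquad\mu_1>2\lambda. \tag{2.1}$$

**Example.** Let $U(x,y)=\frac14(x^2-1)^2+\frac\mu2y^2$, with the first term modified for large $|x|$ to grow quadratically. If $\mu>2$, then every small perturbation in $\mathcal X$ has a $C^1$ potential on the whole plane. If $0<\mu\le2$, then arbitrarily small perturbations destroy this property.

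## 3 Strategy of the proofs

If $V$ is a $C^1$ potential, then the most likely fluctuations follow the vector field
$$Y:=b+2\nabla V .$$
We denote its orbits by $\gamma_x(t)$, with $\gamma_x(0)=x$. The proof of Theorem 2.3 has three parts.

1. A bound on the relative Fisher information shows that a perturbation of $b$ does not change $\nabla V$ below the level at which it acts.
2. We perturb $b$ so that the neighbours of one orbit $\gamma_z$ become cheaper. If the potential stays differentiable, then these neighbours can never again come close to $\gamma_z$.
3. Inside a peak there is no room for a $(d-1)$-parameter family of orbits that all keep their distance.

For Theorem 2.7 we follow the graph of $\nabla V$ past a saddle. Differences between its tangent planes grow at rate at most $2\lambda$, while orbits separate at rate at least $\mu_1$. If $\mu_1>2\lambda$, the graph survives. If $\mu_1<2\lambda$, a small perturbation pushes orbits across the separatrix.

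## 4 Properties of potentials

The stationary Fokker–Planck equation is equivalent to
$$H_b(x,\nabla V_\varepsilon)=\varepsilon(\Delta V_\varepsilon+\operatorname{div}b). \tag{4.1}$$
In case (a), we read $|x|$ as $0$ in the bounds below.

**Lemma 4.1 (Compactness).** *For $\varepsilon\le1$, the functions $V_\varepsilon$ are locally uniformly bounded and $|\nabla V_\varepsilon|\le C(1+|x|)$. Their limit points as $\varepsilon\to0$ are viscosity solutions of (1.1) with minimum zero. The set $\mathcal S$ is Borel.*

*Proof.* Rescaled around $x$ by the length $\varepsilon/(1+|x|)$, the equation for $\rho_\varepsilon$ is uniformly elliptic with bounded coefficients. The Harnack inequality and the interior gradient estimate give the bound on $\nabla V_\varepsilon$. In case (b), the Lyapunov function $|x|^2$ bounds the second moments of $\rho_\varepsilon$. Thus a fixed compact set has mass between $1/2$ and $1$. This gives the local bounds and the value of the minimum. Limit points solve (1.1) by (4.1) and the stability of viscosity solutions.

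These bounds are locally uniform in $b$. By uniqueness of the invariant density, $(\varepsilon,b)\mapsto V_\varepsilon\in C(M)$ is continuous. Hence the set of drifts for which $V_\varepsilon$ converges is Borel, and the limit is a Borel map on it. Finally, $C^1(M)$ is a Borel subset of $C(M)$. ∎

The next lemma is the regularity theorem of Fathi [F]. We recall the argument because we need uniformity in $b$.

**Lemma 4.2 (Classical solutions).** *Let $V\in C^1(M)$ solve (1.1). Then*
$$Y\cdot\nabla V=|\nabla V|^2=-b\cdot\nabla V,\qquad|Y|=|b|,\qquad|\nabla V|\le|b|. \tag{4.2}$$
*The graph of $\nabla V$ is invariant under the Hamiltonian flow of $H_b$, which projects to the flow of $Y$. On each compact set, $\nabla V$ is Lipschitz, uniformly for $b$ in $C^2$-bounded subsets of $\mathcal X$.*

*Proof.* The relations (4.2) follow from (1.1). For any path $\gamma$,
$$\tfrac14|\dot\gamma-b(\gamma)|^2=\tfrac{\mathrm d}{\mathrm dt}V(\gamma)+\tfrac14|\dot\gamma-Y(\gamma)|^2 .$$
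Hence integral curves of $Y$, which exist by Peano's theorem, minimize the action $\frac14\int|\dot\gamma-b|^2$. They therefore solve Hamilton's equations with $p=\nabla V$.

Take short integral curves ending and starting at $x$, and deform them by moving this endpoint. Their actions give $C^2$ functions that touch $V$ at $x$ from above and from below. The second derivatives are bounded in terms of the local $C^2$ norm of $b$. This implies the Lipschitz bound. ∎

Since $\{p=0\}$ is also invariant, the critical set of $V$ is invariant under the flows of $b$ and $Y$. We will further use that if $V+W$ solves (1.1) for the drift $b+\beta$, then
$$Y\cdot\nabla W=-\beta\cdot\nabla V-\beta\cdot\nabla W-|\nabla W|^2\le-\beta\cdot\nabla V+\tfrac14|\beta|^2 \tag{4.3}$$
wherever $W$ is differentiable.

**Lemma 4.3 (Locality).** *Let $b$ and $b+\beta$ belong to $\mathcal S$, with potentials $V$ and $V'$. Then $\nabla V'=\nabla V$ on $\{V<\min_{\operatorname{supp}\beta}V\}$.*

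*Proof.* Put $W_\varepsilon=V'_\varepsilon-V_\varepsilon$. Subtracting the two equations (4.1) gives
$$|\nabla W_\varepsilon|^2+(b+2\nabla V_\varepsilon)\cdot\nabla W_\varepsilon+\beta\cdot(\nabla V_\varepsilon+\nabla W_\varepsilon)=\varepsilon\operatorname{div}(\nabla W_\varepsilon+\beta).$$
We integrate against $\rho_\varepsilon$. In case (b), integration by parts is justified by the gradient bound and the finite second moment. The right-hand side becomes $\int(\nabla W_\varepsilon+\beta)\cdot\nabla V_\varepsilon\,\rho_\varepsilon$, and the current $(b+\nabla V_\varepsilon)\rho_\varepsilon$ is divergence-free. We are left with $\int|\nabla W_\varepsilon|^2\rho_\varepsilon=-\int\beta\cdot\nabla W_\varepsilon\,\rho_\varepsilon$, and so
$$\int|\nabla W_\varepsilon|^2e^{-V_\varepsilon/\varepsilon}\le\int|\beta|^2e^{-V_\varepsilon/\varepsilon}.$$
This is the Fisher-information bound of Bogachev, Kirillov and Shaposhnikov [BKS]. It shows that $\nabla W_\varepsilon\to0$ in $L^2$ on compact subsets of $\{V<\min_{\operatorname{supp}\beta}V\}$. ∎

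**Lemma 4.4 (Identification).** *Let $V\in C^1(M)$ solve (1.1), with compact sublevel sets and finitely many critical points. Then $b\in\mathcal S$, with potential $V-\min V$.*

*Proof.* Let $V'$ be a limit point of $V_\varepsilon$. We show that $W:=V'-V$ is constant. By (4.3), $Y\cdot\nabla W\le0$ almost everywhere. Since $W$ and the flow of $Y$ are locally Lipschitz, $W$ is non-increasing along every orbit of $Y$.

Let $c_1<\dots<c_k$ be the critical values of $V$, and let $c_{k+1}=\infty$. Assume inductively that $W$ is constant on each component of $\{V<c_j\}$. This is vacuous for $j=1$. Let $D$ be a component of $\{V<c_{j+1}\}$.

The set $D_0=D\cap\{V\le c_j\}$ is connected, as a decreasing intersection of compact deformation retracts of $D$. It is a finite union of critical points and of closures of components of $\{V<c_j\}$. Hence $W$ takes finitely many values on $D_0$, and so equals a constant $w$ there. Backward orbits in $D$ approach $D_0$, so that $W\le w$ on $D$.

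Suppose that $D\ne D_0$, and let $G\in C^1_c(c_j,c_{j+1})$. We test stationarity with $F(V)\mathbf 1_D$, where $F'(s)=e^{s/\varepsilon}G(s)$ and $F=0$ near $c_{j+1}$. By (4.2),
$$\int_D\big[G'(V)|\nabla V|^2+G(V)\Delta V\big]\,e^{-(V_\varepsilon-V)/\varepsilon}=0 .$$
Let $m_\varepsilon$ be the image under $V$ of the measure $\mathbf 1_D|\nabla V|^2e^{-(V_\varepsilon-V)/\varepsilon}\mathrm dx$. For $G$ supported in a compact interval $J\subset(c_j,c_{j+1})$, we obtain $|\int G'\,\mathrm dm_\varepsilon|\le C_J\int|G|\,\mathrm dm_\varepsilon$, with $C_J$ independent of $\varepsilon$. Thus $m_\varepsilon$ has a density whose logarithm is $C_J$-Lipschitz in $J$.

By the Laplace principle, $\inf_{D\cap V^{-1}(I)}W$ is therefore the same for all open intervals $I\Subset(c_j,c_{j+1})$. Letting $I$ approach $c_j$ shows that this value is $w$. Hence $W=w$ on $D$, which completes the induction. ∎

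**Lemma 4.5 (Non-constancy).** *Let $b\in\mathcal S$, and let $R$ be a trapping region for $b$ or for $-b$. Then $V$ is not constant on any neighbourhood of $\partial R$.*

*Proof.* Inside a given neighbourhood, take a collar of $\partial R$ with a smooth coordinate $u\in[0,1]$ such that $b\cdot\nabla u<0$. Choose $\theta,c>0$ with $b\cdot\nabla u+\theta|\nabla u|^2\le-2c$. Let $\zeta\in C_c^\infty(0,1)$ be non-negative, equal to one on $[\frac13,\frac23]$ and non-increasing on $[\frac23,1]$.

We test stationarity with $F(u)$, where $F'(s)=\zeta(s)e^{\theta s/\varepsilon}$, extended by constants on the two sides of the collar. For small $\varepsilon$, this gives
$$c\int\zeta(u)\,e^{(\theta u-V_\varepsilon)/\varepsilon}\le C\varepsilon\int_{\{u\le1/3\}}e^{(\theta u-V_\varepsilon)/\varepsilon},$$
with both integrals taken over the collar. If $V$ were constant there, the exponential rates would give $2\theta/3\le\theta/3$. ∎

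## 5 Proof of generic non-differentiability

Fix a countable base $\mathcal B$ of $\operatorname{int}K$ consisting of coordinate balls with closure in $\operatorname{int}K$.

**Definition 5.1.** A drift $b\in\mathcal S$ with potential $V$ is *flexible* if the following holds. For every $B\in\mathcal B$ and every sufficiently $C^r$-small $\beta$ supported in $\overline B$, there is a $C^1$ solution $V_\beta$ of (1.1) for the drift $b+\beta$ such that
$$\nabla V_\beta=\nabla V\quad\text{on }\{V<\min\nolimits_{\overline B}V\}.$$

We derive the theorem from two lemmas, which we prove in Section 5.2.

**Lemma 5.2.** *Interior points of $\mathcal S$ are flexible. There is a residual set $\mathcal G\subseteq\mathcal X$ such that every $b\in\mathcal G\cap\mathcal S$ is flexible.*

**Lemma 5.3 (Separation of orbits).** *Let $b$ be flexible, and let $x_0\in\operatorname{int}K$ satisfy $\nabla V(x_0)\ne0$. There are an arbitrarily small smooth $(d-1)$-disc $\Sigma$ around $x_0$ transversal to $Y$, constants $\tau,c>0$, and functions $W_z\in C^1(M)$ for $z\in\Sigma$, such that:*

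1. *$W_z=0$ and $\nabla W_z=0$ on $\gamma_z(\mathbb R)$.*
2. *$W_z(\gamma_{z'}(t))\le-c|z-z'|^2$ for all $z'\in\Sigma$ and $t\ge\tau$.*
3. *$|\nabla W_z|\le3|b|$, and $\nabla W_z$ is Lipschitz on $K$, uniformly in $z$.*

### 5.1 Proof of Theorem 2.3 and its corollaries

*Proof of Theorem 2.3.* By Lemma 5.2, it suffices to show that a flexible drift has no peak. Suppose that $P$ is a peak. By (4.2), $P$ is forward invariant for $Y$ and backward invariant for $b$. In case (b), backward orbits of $b$ starting outside $\operatorname{int}K$ are unbounded. Hence $P\subseteq\operatorname{int}K$.

Since $P$ has non-empty boundary, $V$ is not constant on $P$. We may therefore apply Lemma 5.3 with $\Sigma\subset P\cap\{\nabla V\ne0\}$. Its three properties imply
$$\operatorname{dist}\big(\gamma_z(t),\gamma_{z'}(t')\big)\ge c'|z-z'|\qquad\text{for }z,z'\in\Sigma\text{ and }t,t'\ge\tau. \tag{5.1}$$

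*Step 1: almost every orbit converges to a zero of $b$.* Let $T_z^\delta$ be the open $\delta$-neighbourhood of $\gamma_z([\tau,\infty))$, with $\delta\le1$. By (5.1), for each $x$ the set $\{z:x\in T_z^\delta\}$ has diameter at most $2\delta/c'$. All these tubes lie in one compact set, so Fubini's theorem gives
$$\int_\Sigma\delta^{1-d}\operatorname{vol}(T_z^\delta)\,\mathrm dz\le C .$$
Each $\gamma_z$ is a regular $C^1$ curve, and it is injective because $V$ strictly increases along it. Hence $\liminf_{\delta\to0}\delta^{1-d}\operatorname{vol}(T_z^\delta)$ is at least a dimensional constant times the length of $\gamma_z([\tau,\infty))$.

By Fatou's lemma, this length is finite for all $z$ in a set $E\subseteq\Sigma$ of full measure. For $z\in E$, the limit $\omega(z)=\lim_{t\to\infty}\gamma_z(t)$ exists and is a zero of $Y$. By (4.2), it is a zero of $b$.

*Step 2: there are too few zeros.* We use a Sard-type dimension count, of the kind applied to Aubry sets in [FFR]. By (5.1), $\omega$ is injective on $E$. Let $\pi:\omega(E)\to E$ be its inverse. If $x=\omega(z)$ and $x'=\omega(z')$ lie in one coordinate ball, then Lemma 5.3 gives
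$$c\,|z-z'|^2\le W_z(x)-W_z(x')\le C|x-x'|\max_{[x,x']}|b| .$$
Since $b$ vanishes at both ends of the segment, the maximum is at most $C|x-x'|^2$. If $Db$ also vanishes at both ends, it is at most $C|x-x'|^4$ by Hermite interpolation.

Thus $\pi$ is locally Hölder with exponent $3/2$, and with exponent $5/2$ on the part of $\omega(E)$ where $Db=0$. The zeros of $b$ at which $Db\ne0$ lie in countably many $C^1$ hypersurfaces. Therefore the Hausdorff dimension of $E$ satisfies
$$\dim E\le\max\Big\{\tfrac23(d-1),\ \tfrac25d\Big\}<d-1 .$$
This contradicts the fact that $E$ has full measure in $\Sigma$. ∎

*Proof of Corollary 2.4.* A non-constant continuous function on a closed manifold has a peak, which gives the first claim. The second follows from Lemma 4.5, and the third from Lemma 4.4. ∎

*Proof of Corollary 2.5.* Suppose that $b\in\mathcal S$. Since $V$ is non-increasing along $b$, it equals a constant $v$ on the cycle, and $V\ge v$ on the basin. A level curve of a smooth Lyapunov function gives a closed transversal that lies in the basin and inside the cycle. By Lemma 4.5, $V>v$ at some point inside the cycle. The component of $\{V>v\}$ containing this point is a peak. ∎

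### 5.2 Proofs of the lemmas

*Proof of Lemma 5.2.* The first claim is Lemma 4.3. Since $\mathcal S$ is Borel, it differs from an open set $\mathcal O$ by a meagre set $\mathcal N$. For $B\in\mathcal B$, let $\mathcal D_B$ be a countable dense set of $C^r$ vector fields supported in $\overline B$. Define
$$\mathcal G:=\mathcal X\setminus\Big(\mathcal N\cup\bigcup_{B\in\mathcal B}\bigcup_{\beta\in\mathcal D_B}(\mathcal N-\beta)\Big).$$
If $b\in\mathcal G\cap\mathcal S$, then $b\in\mathcal O$, and so $b+\beta\in\mathcal O\setminus\mathcal N\subseteq\mathcal S$ for all small $\beta\in\mathcal D_B$. For these $\beta$, Lemma 4.3 provides $V_\beta$.

Any small $\beta$ supported in $\overline B$ is a limit of such $\beta_n$. By Lemma 4.2, after subtracting constants, a subsequence of $V_{\beta_n}$ converges in $C^1_{\rm loc}$. The limit has the required properties. ∎

*Proof of Lemma 5.3.* Take coordinates $(s,y)\in\mathbb R\times\mathbb R^{d-1}$ near $x_0$ in which the $s$-component of $Y$ is bounded below by a positive constant. Choose first $\tau>0$ and then $B\in\mathcal B$ containing $x_0$, both small. We can arrange that for all $x,x'\in\overline B$, the arc $\gamma_x([-\tau,\tau])$ lies in the chart and
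$$V(\gamma_x(-\tau))<V(x')<V(\gamma_x(\tau)),\qquad s(\gamma_x(-\tau))<s(x')<s(\gamma_x(\tau)). \tag{5.2}$$
In particular, $\gamma_x(t)\notin\overline B$ for $|t|\ge\tau$. We may also fix a smooth vector field $e$ with $e\cdot\nabla V\ge1$ on $\overline B$.

Let $\chi\in C_c^\infty(B;[0,1])$ equal one near $x_0$. Let $\Sigma\subset\{s=s(x_0)\}$ be a disc around $x_0$, compactly contained in the interior of $\{\chi=1\}$. For $z\in\Sigma$, the arc $\gamma_z([-\tau,\tau])$ is a graph $y=y_z(s)$. Since $\gamma_z$ solves Hamilton's equations, the functions $y_z$ are bounded in $C^r$ uniformly in $z$. Define
$$\beta_z:=\kappa\,\chi\,|y-y_z(s)|^2\,e .$$
We fix $\kappa>0$, independent of $z$, so small that $V_{\beta_z}$ exists, that $|\beta_z|\le|b|$, and that (4.3) yields
$$Y\cdot\nabla W_z\le-\tfrac12\kappa\,\chi\,|y-y_z(s)|^2\qquad\text{for }W_z:=V_{\beta_z}-V . \tag{5.3}$$
Property 3 follows from Lemma 4.2.

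By (5.2), the connected set $\{\gamma_{z'}(-\tau):z'\in\Sigma\}$ lies in $\{V<\min_{\overline B}V\}$, where $\nabla W_z=0$. We normalize $W_z$ to vanish on it.

Both $\beta_z$ and $D\beta_z$ vanish along the whole orbit $\gamma_z$. Hence $(\gamma_z,\nabla V(\gamma_z))$ is also a Hamiltonian orbit for $b+\beta_z$. It lies on the graph of $\nabla V_{\beta_z}$ at time $-\tau$, and therefore at all times. This proves property 1.

Since $Y$ is Lipschitz, Grönwall's inequality gives $|y_{z'}(s)-y_z(s)|\ge c|z-z'|$. Integrating (5.3) along $\gamma_{z'}$ proves property 2. ∎

## 6 Proof of the criterion for gradient systems

In this section a *saddle* is a critical point of $U$ of index one. Under the flow of $\nabla U$, its stable manifold consists of the saddle and two orbits, the *instantons*. Its unstable manifold is a hypersurface, the *separatrix*. We use the standard theory of invariant manifolds of hyperbolic equilibria, including their continuous dependence on the vector field [HPS].

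**Proposition 6.1.** *Suppose that (2.1) holds at every critical point other than the minima. Then for small $\beta$, equation (1.1) for $-\nabla U+\beta$ has a solution $V\in C^1(\mathbb R^d)$, with $\sup|\nabla V-\nabla U|\to0$ as $\beta\to0$.*

**Proposition 6.2.** *If $U$ has a saddle with $\mu_1\le2\lambda$, then $-\nabla U$ is not an interior point of $\mathcal S$.*

*Proof of Theorem 2.7.* Assume (2.1), and take $V$ from Proposition 6.1. Its sublevel sets are compact. Its critical set is invariant under the perturbed drift and lies near the critical points of $U$. By hyperbolicity, it is finite. Lemma 4.4 gives $-\nabla U+\beta\in\mathcal S$.

Conversely, let $-\nabla U$ be an interior point of $\mathcal S$. Then it is flexible, and $Y=\nabla U$. Suppose that a critical point has index at least two, and apply Lemma 5.3 at a nearby point $x_0$ of its stable manifold. This manifold meets $\Sigma$ in a set of dimension at least one. So there are $z\ne z'$ in $\Sigma$ whose orbits have the same limit, which contradicts properties 1 and 2. Hence all indices are at most one, and Proposition 6.2 gives (2.1). ∎

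### 6.1 Proof of Proposition 6.1—persistence of the graph

We use the symplectic coordinates $(x,q)$ with $q=p-\nabla U(x)$. The Hamiltonian becomes $H=|q|^2+q\cdot\nabla U+\beta\cdot(q+\nabla U)$. For $\beta=0$, the equations are
$$\dot x=\nabla U(x)+2q,\qquad\dot q=-\nabla^2U(x)\,q. \tag{6.1}$$
We write $o(1)$ for quantities that vanish uniformly as $\beta\to0$.

We call a family of maps $q_\beta$ on an open set *admissible* if $q_\beta\to0$ in $W^{1,\infty}$ and the graphs are locally invariant, lie in $\{H=0\}$, and have Lagrangian tangent planes almost everywhere.

**Step 1: the wells.** Let $\Omega$ be the open set of points whose backward $\nabla U$-orbit converges to a minimum. For $\beta=0$, the unstable manifolds of the minima in phase space form the set $\Omega\times\{0\}$.

The perturbed equilibria lie in $\{p=0\}$, so their unstable manifolds are Lagrangian and lie in $\{H=0\}$. Transporting the local unstable manifolds for a bounded time gives admissible maps on every open set compactly contained in $\Omega$. These maps tend to zero in $C^2$.

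**Step 2: the saddles.** Place a saddle at the origin, with $\Lambda:=\nabla^2U(0)=\operatorname{diag}(-\lambda,\mu_1,\dots,\mu_{d-1})$. Put $w=(s,y):=x+\Lambda^{-1}q$, where $s\in\mathbb R$. Then
$$\dot w=\Lambda w+F(w,q),\qquad\dot q=-\Lambda q+G(w,q).$$
For $\beta=0$, the maps $F,G$ and their derivatives vanish at the origin, and $G(w,0)=0$.

Fix $\eta>0$ with $10\eta<\min\{\lambda,\mu_1-2\lambda\}$. Choose $\delta>0$ so small that, for small $\beta$, we have $\|DF\|,\|DG\|\le\eta$ on the box $\{|s|,|y|,|q|\le\delta\}$. Let $C_0>0$ bound the second derivatives of $F$ and $G$ there.

By Assumption 2.6, both instantons lie in $\Omega$. For small $\delta$, so do the faces $\{s=\pm\delta,\ |y|\le\delta\}$. Let $D$ be the part of the graph from Step 1 on which $s=\delta$ and $|y|\le\delta$. It is a graph over $y$, with $q=o(1)$ in $C^2$. In the box, the flow points strictly inward at $|s|=\delta$ and strictly outward at $|y|=\delta$.

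The orbits issuing from $D$ sweep out a Lagrangian manifold. Along such an orbit $P$, we write its tangent plane as $\mathrm dq=S_P\,\mathrm dw$. The slope solves the Riccati equation
$$\dot S=-\Lambda S-S\Lambda+G_w+G_qS-SF_w-SF_qS. \tag{6.2}$$

*(i) The perturbed instanton.* For $\beta=0$, the disc $D$ meets the local stable manifold of the equilibrium transversally within $\{H=0\}$. Hence for small $\beta$ there is an orbit $\xi$ from $D$ that converges to the perturbed equilibrium. The tangent plane along $\xi$ is spanned by the line $\mathbb R\dot\xi$ and the transported tangent space of $D$.

Over the local stable manifold, consider the induced flow on its tangent lines and the induced flow on $(d-1)$-planes of phase space. Since $\lambda<\mu_1$, the weak stable eigenline is a hyperbolic sink of the first flow, and the strong unstable eigenspace is a hyperbolic sink of the second. For $\beta=0$, the line and the $(d-1)$-plane along $\xi$ converge to these sinks, and together they span $\{\mathrm dq=0\}$.

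An orbit converging to a hyperbolic sink depends continuously on its initial point and on the vector field, uniformly in $t\ge0$. Therefore
$$\sup_{t\ge0}\big(|q(\xi(t))|+\|S_\xi(t)\|\big)=o(1). \tag{6.3}$$

*(ii) The other orbits.* Let $P\ne\xi$ start on $D$, and follow it as long as $|y|\le\delta$. We write $\Delta$ for differences between $P$ and $\xi$. Put $A=2C_0/\eta$, and let $0<\kappa<1/4$ satisfy $4A\kappa\delta<1$. We claim that, for $\beta$ small depending on $\kappa$,
$$|\Delta s|<|\Delta y|,\qquad|\Delta q|<\kappa|\Delta y|,\qquad\|\Delta S\|<A\kappa|\Delta y|. \tag{6.4}$$
This holds at $t=0$ by the $C^2$ bound of Step 1. While (6.4) holds, $P$ stays in the box and $\|S_P\|\le1$.

By (6.3), both $G_w$ and $G_{ww}$ are $o(1)$ at all points $(w,q(\xi))$ of the box. Varying first $w$ and then $q$, we find
$$|\Delta G|\le\eta|\Delta q|+o(1)|\Delta y|,\qquad\|\Delta G_w\|\le C_0|\Delta q|+o(1)|\Delta y|.$$
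We also have $\|e^{-t\Lambda}\|\le e^{\lambda t}$ for $t\ge0$. With (6.2) and (6.3), we obtain for the Dini derivatives
$$\begin{aligned}
|\Delta y|'&\ge(\mu_1-3\eta)|\Delta y|,\\
|\Delta s|'&\le3\eta|\Delta y|,\\
|\Delta q|'&\le(\lambda+\eta)|\Delta q|+o(1)|\Delta y|\le(\lambda+2\eta)\kappa|\Delta y|,\\
\|\Delta S\|'&\le(2\lambda+4\eta)\|\Delta S\|+(C_0\kappa+o(1))|\Delta y|\le(2\lambda+5\eta)A\kappa|\Delta y|.
\end{aligned}$$
Since $2\lambda+5\eta<\mu_1-3\eta$, none of the inequalities (6.4) can become an equality. This proves the claim. Here (2.1) plays the role of a bunching condition, as in [HPS].

Since $\kappa$ is arbitrary and $|\Delta y|\le2\delta$, both $q$ and $S$ are $o(1)$ along all orbits from $D$.

*(iii) Gluing the two sides.* Let $D_t$ be the set of positions at time $t$ of the orbits from $D$ that have not yet left the box. For differences of any two orbits in the box, the cone $\max\{|\Delta s|,|\Delta q|\}\le|\Delta y|$ is forward invariant, because $\lambda+3\eta<\mu_1-3\eta$. Hence the projection of $D_t$ to the $y$-variable is an injective local diffeomorphism. It is onto $\{|y|\le\delta\}$, since $\xi(t)\in D_t$ and orbits leave only through $|y|=\delta$. Thus $D_t$ is a graph over this ball, with $1$-Lipschitz components $s=\psi(t,y)$ and $q$.

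By (ii), the map $(t,y)\mapsto(\psi(t,y),y)$ is a local diffeomorphism. So $\partial_t\psi$ never vanishes. It is negative, since this holds at $t=0$.

Consider a limit point of $D_t$ as $t\to\infty$. By (ii), its backward orbit stays in the box and converges to the equilibrium at rate at least $\mu_1-3\eta$. There is at most one such point for each $y$. Indeed, the difference of two of them would stay outside the cone in backward time. It could then decay at rate at most $\lambda+3\eta$.

Therefore $D_t$ converges uniformly to a Lipschitz graph $D_\infty$ over $y$. The discs issuing from the face $s=-\delta$ converge to the same graph from the other side.

Together with $D_\infty$, the two families of discs form the graph of a continuous map $q(w)$ over $\{|s|,|y|\le\delta\}$. Away from a Lipschitz hypersurface, this map is $C^1$ with derivative $o(1)$. Hence it is $o(1)$ in $W^{1,\infty}$. Returning to $x=w-\Lambda^{-1}q$, we obtain admissible maps on a fixed neighbourhood of the saddle. On compact subsets of $\Omega$ they agree with those of Step 1 for small $\beta$, since backward orbits from such a set reach a face in bounded time.

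**Step 3: extension to $\mathbb R^d$.** The global attractor of $-\nabla U$ consists of the critical points and the instantons. Steps 1 and 2 give admissible maps on a neighbourhood of it. Inside this neighbourhood, a sublevel set of a smooth Lyapunov function provides a compact connected neighbourhood $N$ of the attractor, with $\nabla U$ pointing strictly outward along the smooth boundary $\partial N$.

Let $\Gamma$ be the union of the graph over $N$ and the forward orbits issuing from the graph over $\partial N$. Choose $c_0$ such that $\beta=0$, $\nabla^2U\ge a$ and $|\nabla U|\ge1$ on $\{U\ge c_0\}$. The orbits from $\partial N$ reach $\{U>c_0\}$ in bounded time. Until then, the flow is $C^1$-close to (6.1), which preserves $\{q=0\}$. So this part of $\Gamma$ is locally a graph, with $|q|$ and Lipschitz constant $o(1)$.

Afterwards, the orbits solve (6.1). Then $|q|$ decreases and $U$ increases at rate at least $1/2$. For two nearby orbits,
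$$|\Delta q|'\le-a|\Delta q|+o(1)|\Delta x|,\qquad|\Delta x|'\ge a|\Delta x|-2|\Delta q| ,$$
so the bound $|\Delta q|\le\frac a2|\Delta x|$ persists.

We parametrize $\Gamma$ by the connected $d$-manifold $N\cup(\partial N\times[0,\infty))$. Its projection to $\mathbb R^d$ is proper and locally injective. It is therefore a covering map, and hence a homeomorphism. Thus $\Gamma$ is the graph of a locally Lipschitz closed one-form $q=\nabla W$ with $\sup|q|=o(1)$. The function $V=U+W$ is the required solution. ∎

### 6.2 Proof of Proposition 6.2—crossing the separatrix

We use the following consequence of the Birkhoff normal form and the symplectic Sternberg theorem [BLW]. Suppose that a smooth Hamiltonian has an equilibrium with eigenvalues $\pm\nu_1,\dots,\pm\nu_d$, where the $\nu_j>0$ are rationally independent. Then there are smooth local symplectic coordinates $(v,u)$ in which
$$H=h(v_1u_1,\dots,v_du_d),\qquad\dot v_j=-(\partial_jh)\,v_j,\qquad\dot u_j=(\partial_jh)\,u_j,\qquad\nabla h(0)=\nu. \tag{6.5}$$

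Suppose that $-\nabla U$ is an interior point of $\mathcal S$. This remains true after a small change of $U$ near the saddle, which we place at the origin. So we may assume that $\mu_1<2\lambda$ and that $\nu=(\lambda,\mu_1,\dots,\mu_{d-1})$ is rationally independent. We apply (6.5) to $H=H_{-\nabla U}$ at $(x,p)=(0,0)$.

**Step 1: geometry in the normal form.** At the origin, the graph of $\nabla U$ is tangent to the $(v_1,u_2,\dots,u_d)$-plane, and the instantons are tangent to the $v_1$-axis.

The part of this graph over the separatrix is a smooth invariant manifold $\{v=0,\ u_1=\phi(u_2,\dots,u_d)\}$. Since the flow on $\{v=0\}$ is linear,
$$\phi(u_2,\dots,u_d)=e^{\lambda t}\phi(e^{-\mu_1t}u_2,\dots,e^{-\mu_{d-1}t}u_d),\qquad t\ge0 .$$
By rational independence, $\phi$ is flat at zero. Letting $t\to\infty$ then gives $\phi=0$.

Let $f(x)$ be a smooth local defining function of the separatrix. As a function on phase space, it vanishes on $\{v=0,u_1=0\}$. The $u_1$-axis projects to the unstable direction of $-\nabla U$, which is transversal to the separatrix. Hence, for some $f_1\ne0$,
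$$f=(f_1+o(1))\,u_1+O(|v|)\qquad\text{as }(v,u)\to0. \tag{6.6}$$

Fix a small neighbourhood $O$ of the saddle and a level $c_*<U(0)$ with the following property. Every backward $\nabla U$-orbit from $O\cap\{f<0\}$ reaches $\{U<c_*\}$ while staying in $\{f<0\}$.

**Step 2: the perturbation.** Take a point $x_1$ on the instanton in $\{f>0\}$, close to the saddle, and put $c=U(x_1)>c_*$. Near $(x_1,\nabla U(x_1))$, we have $v_1\ne0$, and the graph of $\nabla U$ is a graph over $(v_1,u_2,\dots,u_d)$.

Let $\Sigma\subset\{U=c\}$ be a small disc around $x_1$. Let $Q\subset O\cap\{f>0\}$ be the flow box of $\nabla U$ through $\Sigma$ between the levels $c-3\tau>c_*$ and $c+\tau$, with $\tau$ small.

The set $\{v_2\ne0\}$ is invariant and dense in the stable manifold $\{u=0\}$. So we can choose $\zeta=(v^0,0)$ over $\Sigma$, arbitrarily close to $(x_1,\nabla U(x_1))$, with $v^0_1v^0_2\ne0$. Let $g\in C_c^\infty(\Sigma)$ be a small linear function times a fixed cutoff, such that at the base point of $\zeta$ its gradient is the tangential momentum of $\zeta$.

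By the method of characteristics, there is a solution $V^g$ of $H(x,\nabla V^g)=0$ on $Q$, close to $U$ in $C^\infty$, with $V^g=U+g$ on $\Sigma$. It equals $U$ near the lateral boundary of $Q$. Since $H(\zeta)=0$, the graph of $\nabla V^g$ contains $\zeta$.

Let $\chi$ be smooth, with $\chi=0$ below $c-2\tau$ and $\chi=1$ above $c-\tau$. On $Q$, define
$$\widetilde V:=U+\chi(U)(V^g-U),\qquad\beta:=-H(x,\nabla\widetilde V)\,\frac{\nabla\widetilde V}{|\nabla\widetilde V|^2}.$$
Then $\beta$ extends by zero to a smooth vector field supported in $Q\cap\{c-2\tau\le U\le c-\tau\}$. It is as small as we wish, and $\widetilde V$ solves (1.1) on $Q$ for the drift $-\nabla U+\beta$.

By assumption, this drift has a $C^1$ potential $V'$. Let $\Gamma'$ be the graph of $\nabla V'$. Lemma 4.3 gives $\nabla V'=\nabla U$ on $\{U<c-2\tau\}$. By invariance of $\Gamma'$, we conclude:

- Near $\zeta$, the graph $\Gamma'$ coincides with the graph of $\nabla V^g$.
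- $\nabla V'=\nabla U$ on $O\cap\{f<0\}$, and by continuity on $O\cap\{f=0\}$. In particular, every point of $\Gamma'$ over $O\cap\{f=0\}$ has $v=0$.

**Step 3: an orbit that crosses.** For small $\alpha$, let $P_\alpha\in\Gamma'$ be the point near $\zeta$ with $v_1=v^0_1$, $u_2=\alpha$ and $u_j=0$ for $j\ge3$. Then $v=v^0+O(\alpha)$ and $u_1=O(\alpha)$. The equation $H=0$ gives
$$u_1=k\alpha+O(\alpha^2),\qquad k:=-\frac{\mu_1v_2^0}{\lambda v_1^0}\ne0 .$$
Because $\mu_1<2\lambda$, we can choose $\theta$ with
$$\max\{\lambda,\mu_1\}<\theta<\lambda+\min\{\lambda,\mu_1\}.$$
Put $\alpha=\pm e^{-\theta T}$ and let $T\to\infty$. Along the orbit of $P_\alpha$ under (6.5), the rates $\partial_jh=\nu_j+O(\alpha)$ are constant. On $[0,T]$, the orbit therefore stays uniformly close to that of $\zeta$. In particular, it stays over $O\setminus\operatorname{supp}\beta$, and so it is an orbit in $\Gamma'$. At time $T$,
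$$|u(T)|\to0,\qquad u_1(T)=\pm(k+o(1))e^{-(\theta-\lambda)T},\qquad|v(T)|\le Ce^{-\min\{\lambda,\mu_1\}T}=o(|u_1(T)|).$$
By (6.6), $f<0$ at time $T$ for one of the two signs, whereas $f>0$ at time $0$. This orbit crosses $\{f=0\}$. By Step 2, it has $v=0$ at the crossing. But $v_1$ never vanishes along it, which is a contradiction. ∎

## 7 Discussion

Graham and Tél did not formulate their prediction as a mathematical statement, and we have read "in general" in the sense of Baire category. We do not prove that $\mathcal G$ can be taken open. Our perturbations have compact support, so the argument does not cover analytic drifts. It would also be interesting to know whether the singular set of a generic non-constant potential on a closed manifold has positive $(d-1)$-dimensional measure.
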